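\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short construction of the centre-stable manifold]{A Short Construction of the Centre-Stable Manifold for the Energy-Critical Wave Equation in $\R^3$ in the Symmetric Setting}
\author{Claude}
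\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\partial_t^2\psi-\Delta\psi-\psi^5=0$ in $\R^3$ has the unstable solitons $\phi(x,a)=(3a)^{1/4}(1+a|x|^2)^{-1/2}$. Beceanu constructed a codimension-one Lipschitz manifold of even initial data, in a scaling-critical space, whose solutions are the sum of a rescaled soliton and a radiation term obeying reverse Strichartz estimates. We give a short proof of this theorem, and of the centre-stable property of the manifold.

The proof uses no operator-valued Wiener algebra and no expansion of the resolvent at zero. A linear feedback law for the scale absorbs the resonance. After that, Fredholm's alternative and Plancherel's theorem give the required integrability in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Our subject is the focusing quintic wave equation in $\R^3$,
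\begin{equation}\label{wave}
\partial_t^2\psi-\Delta\psi-\psi^5=0 .
\end{equation}
It conserves the energy $\int \frac12|\nabla\psi|^2+\frac12(\partial_t\psi)^2-\frac16\psi^6\dd x$ and has the stationary solutions
\[
\phi(x,a)=(3a)^{1/4}(1+a|x|^2)^{-1/2},\qquad a>0.
\]
Write $\phi=\phi(\cdot,1)$ and $\jp x=(1+|x|^2)^{1/2}$. Linearization at $\phi$ produces the operator
\[
H=-\Delta-U,\qquad U=5\phi^4=15\jp x^{-4}.
\]
It has one negative eigenvalue $-k^2$, with normalized radial eigenfunction $g$, and the zero resonance
\[
\zeta=-4\,\partial_a\phi(\cdot,1)=3^{1/4}(|x|^2-1)\jp x^{-3}.
\]
We work with functions that are even in $x$, which excludes the translation modes $\partial_{x_j}\phi$.

Let $\vec v=(v,\partial_tv)$ and $\cH=\dot H^1\times L^2$. The growing mode $e^{kt}g$ has Cauchy data $\vec g=(g,kg)$. Let $\cD$ be the space of even pairs $\vec f=(f_0,f_1)$ in
\[
\big(\dot H^1\cap|\nabla|^{-1}L^{3/2,1}\big)\times\big(L^2\cap L^{3/2,1}\big),
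\]
where $L^{p,q}$ are the Lorentz spaces. Radiation and forcing terms are measured in
\[
X=L^{6,2}_xL^\infty_t\cap L^\infty_xL^2_t\cap L^\infty_xL^1_t,\qquad
Y=L^{6/5,2}_xL^\infty_t\cap L^{3/2,1}_xL^2_t\cap L^{3/2,1}_xL^1_t,
\]
again restricted to even functions. The following is Theorem 1.1 of Beceanu \cite{Bec}.

\begin{theorem}\label{main}
For sufficiently small $\epsilon>0$, let
\[
\cN_0=\{\vec f\in\cD:\ \|\vec f\|_\cD<\epsilon,\ \jp{kf_0+f_1,g}=0\}.
\]
There is a function $h:\cN_0\to\R$ such that, for $\vec f\in\cN_0$, the solution of \eqref{wave} with data $(\phi,0)+\vec f+h(\vec f)\vec g$ exists for all $t\ge0$. It has the form $\psi=\phi(\cdot,a(t))+u$ with $a(0)=1$, and
\begin{gather}
\|u\|_{X\cap L^8_{x,t}}+\|\dot a\|_{L^1\cap L^\infty}\les\|\vec f\|_\cD,\qquad |h(\vec f)|\les\|\vec f\|_\cD^2,\label{size}\\
\sup_{t\ge0}\|\vec\psi(t)-(\phi,0)\|_\cH\les\|\vec f\|_\cD.\label{energy}
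\end{gather}
For $\vec f^{\,1},\vec f^{\,2}\in\cN_0$, the corresponding objects satisfy
\begin{equation}\label{lip}
\epsilon^{-1}|h^1-h^2|+\|\dot a^1-\dot a^2\|_{L^1}+\|u^1-u^2\|_X+\|\psi^1-\psi^2\|_{L^{6,2}_xL^\infty_t}\les\|\vec f^{\,1}-\vec f^{\,2}\|_\cD.
\end{equation}
\end{theorem}

\begin{remark}
The arXiv version of \cite{Bec} prints the condition $\jp{kf_0-f_1,g}=0$ and the correction $h\cdot(g,-kg)$. Those signs belong to $t\le0$, and that statement follows from ours by time reversal. For $t\ge0$ they must be changed as above, in agreement with \cite{KMen}. Indeed, if $\psi=\phi+v$, then $\nu=\jp{kv+\partial_tv,g}$ satisfies $\dot\nu=k\nu+O(\|v\|_6^2)$. Hence \eqref{energy} forces $\nu(0)=O(\|\vec f\|_\cD^2)$. The data $\vec f=\delta\vec g$ satisfy the printed condition, but have $\nu(0)=2k\delta$.
\end{remark}

We also obtain the two other nonlinear results of \cite{Bec}. The first says that the graph $\cN=\{\vec f+h(\vec f)\vec g:\vec f\in\cN_0\}$ contains all small orbitally stable solutions.

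\begin{proposition}\label{unique}
Let $\phi+v$ be an even solution of \eqref{wave} on $[0,\infty)$. If $\|\vec v(0)\|_\cD$ and $\sup_{t\ge0}\|v(t)\|_6$ are sufficiently small, then $\vec v(0)\in\cN$.
\end{proposition}

For the second, let $\cW$ be the space of even pairs with finite norm $\|\vec f\|_\cW=\|\jp x\vec f\|_\cH$. Hardy's and H\"older's inequalities give $\cW\subset\cD$. For small $\tilde\epsilon>0$, let $\tilde\cN$ be the part of $\cN$ lying over $\tilde\cN_0=\{\vec f\in\cN_0:\|\vec f\|_\cW<\tilde\epsilon\}$.

\begin{proposition}\label{centre}
There is a neighborhood $\cU$ of $0$ in $\cW$ such that every solution $\phi+v$ with $\vec v(0)\in\tilde\cN$ has the following properties.
\begin{enumerate}
\item[(i)] $\vec v\in C([0,\infty);\cW)$, and $\vec v(t)\in\tilde\cN$ for small $|t|$.
\item[(ii)] If $\vec v(s)\in\cU$ for all $s$ between $0$ and $t$, then $\vec v(t)\in\tilde\cN$.
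\item[(iii)] If $\vec v(t)\in\cU$ for all $t\le0$ and $\vec v(t)\to0$ in $\cW$ as $t\to-\infty$, then $v=0$.
\end{enumerate}
\end{proposition}

The set $\tilde\cN$ is a Lipschitz graph over a ball of the centre-stable subspace of $\cW$. So (ii) and (iii) make it a centre-stable manifold in the sense of Bates--Jones \cite{BJ}.

\subsection{Linear estimates}
Let $\cP$ be the space of functions $b$ on $[0,\infty)$ with $b(0)=0$ and finite norm $\|\dot b\|_{L^1\cap L^\infty}+\|\ddot b\|_{L^1\cap L^\infty}$. Theorem \ref{main} rests on one linear statement.

\begin{proposition}\label{linear}
There is a bounded linear map $\cL:\cD\times Y\to X\times\cP$ such that, if $(u,b)=\cL(\vec f,F)$, then $w=u+b(t)\zeta$ solves
\[
(\partial_t^2+H)w=F\quad(t>0),\qquad \vec w(0)=\vec f+h\vec g,
\]
where
\begin{equation}\label{h}
h=-\frac1{2k}\Big(\jp{kf_0+f_1,g}+\int_0^\infty e^{-ks}\jp{F(s),g}\dd s\Big).
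\end{equation}
\end{proposition}

The difficulty is the bound in $L^1_t$. The data are critical, and the resolvent of $H$ has a pole at zero frequency. In \cite{Bec} this is handled in an algebra of operator-valued measures. The Kato--Birman operator is inverted there by separate arguments at nonzero frequencies, at infinity (by an oscillatory integral theorem), and at zero (by a block decomposition and an expansion of each block). We replace all of this by two observations.

\emph{The pole need not be computed.} Write the unknown as $z+\beta(t)\zeta$ and impose $\dot\beta=\ell(z)$, where $\ell$ is a fixed functional with $\ell(\zeta)=1$. On the Fourier side this is a rank-one modification of the Kato--Birman operator. The modified operator is invertible at every real frequency, including zero.

\emph{Sharp spatial weights are not needed.} After two Born iterations, the kernel of the remainder is in $H^1$ as a function of the frequency. It is therefore integrable in time, at the cost of a factor $\jp x^{1/2}\jp y^{1/2}$. The potential, which decays like $\jp x^{-4}$, absorbs this loss.

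The nonlinear part also becomes shorter. Since $\cL$ controls $\ddot b$, all modulation errors are ordinary forcing terms, and the theorem is a single contraction. No separate equations for the scale or the discrete modes appear.

We use the smoothness and decay of $U$. We do not reprove the linear estimates of \cite{Bec} for general resonant potentials with $\jp xV\in L^{3/2,1}$, which the nonlinear results do not require.

\subsection{History of the problem}
Krieger--Schlag \cite{KS} built the first stable manifold for $\phi$, for radial, compactly supported perturbations in $H^3\times H^2$. Beceanu \cite{Bec} reached the critical space $\cD$ by combining the reverse Strichartz estimates of Beceanu--Goldberg \cite{BG} with Yajima's analysis of the threshold \cite{Yaj}. Kenig--Mendelson \cite{KMen} treated random radial data, using the same Wiener algebra framework. Krieger--Nakanishi--Schlag \cite{KNS} constructed a centre-stable manifold in the energy space without symmetry. Their manifold contains concentrating solutions, so it does not give the control \eqref{size} of the scale. Recently Chen--Holmer--Shen \cite{CHS} obtained integrable decay near a sign-changing stationary state by projecting away the threshold poles.

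Several ingredients below are borrowed. The spaces $X,Y$ and the way the nonlinearity is estimated in them come from \cite{BG,Bec}. So does Lemma \ref{free}, whose short proof we include. The cancellation behind \eqref{tail} is from \cite{KS}. Finite Born expansions with a Fredholm remainder are standard, see Goldberg--Schlag \cite{GS}, and $L^1$ bounds for the Fourier transform of the resolvent appear in Goldberg \cite{Gol}. The ellipsoidal coordinates of Lemma \ref{born} are classical and were used for Born terms by Beceanu--Kwon \cite{BK}. Cancelling a zero of a symbol by a rational factor is an old device for convolution equations. Lemma \ref{rigid} is the usual Lyapunov--Perron uniqueness argument. The contribution of this paper is the proof of Proposition \ref{linear} and the resulting shorter route to the nonlinear statements.

\section{Proof of the results}

\subsection{Notations and standard facts}
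We write $A\les B$ for $A\le CB$ with an absolute constant, $\Box=\partial_t^2-\Delta$, and $\jp{f,g}=\int fg$. Functions given for $t\ge0$ are extended by zero. The free wave with data $\vec f$ is $W\vec f$, and
\[
EF(t,x)=\int\frac{F(t-|x-y|,y)}{4\pi|x-y|}\dd y
\]
is the retarded solution of $\Box w=F$. The Fourier transform in time is $\widehat w(\lambda)=\int e^{it\lambda}w(t)\dd t$. Besides textbook material, we use four facts.

\smallskip
(F1) \emph{Nondegeneracy} \cite{Rey,BE,KS}. The spectrum of $H$ is $\{-k^2\}\cup[0,\infty)$. The eigenvalue $-k^2$ is simple and $g$ is a Schwartz function. The solutions of $Hv=0$ in $\dot H^1$ are spanned by $\zeta$ and the $\partial_{x_j}\phi$.

(F2) \emph{Free Strichartz estimates} \cite{Str,GV}. One has $\|EF\|_{L^4_{x,t}}\les\|F\|_{L^{4/3}_{x,t}}$. On any time interval containing $t_0$,
\[
\|\vec v\|_{L^\infty_t\cH}+\|v\|_{L^5_tL^{10}_x}\les\|\vec v(t_0)\|_\cH+\|\Box v\|_{L^1_tL^2_x}.
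\]

(F3) \emph{Local theory} \cite[Section 2]{KM}. Data in $\cH$ generate a unique maximal solution of \eqref{wave} with $\vec\psi\in C_t\cH$ and $\psi\in L^8_{x,t}\cap L^5_tL^{10}_x$ on compact time intervals. It conserves the energy. If its forward lifespan $T_+$ is finite, then $\psi\notin L^8([0,T_+)\times\R^3)$. ``Solution of \eqref{wave}'' always refers to this class, unless we say ``distributional''.

(F4) \emph{Lorentz spaces} \cite{ON}. Convolution with $|x|^{-1}$ maps $L^{3/2,1}$ to $L^\infty$ and $L^{6/5,2}$ to $L^{6,2}$. H\"older's inequality gives, for functions $Q$, $m_j$ of $x$ alone,
\begin{equation}\label{holder}
\|Qu\|_Y\les\|Q\|_{L^{3/2,1}}\|u\|_X,\qquad \|m_1m_2m_3m_4\|_{L^{3/2,1}}\les\prod_j\|m_j\|_{L^{6,2}}.
\end{equation}
Note that $\jp x^{-1}\in L^{6,2}$ and $\jp x^{-3}\in L^{6/5,2}\cap L^{3/2,1}$.

\smallskip
The unstable mode is removed by the Green's function
\[
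G(t)=1_{t\ge0}\frac{\sin(t\sqrt H)}{\sqrt H}P_c-\frac{e^{-k|t|}}{2k}\jp{\cdot,g}g,\qquad P_c=I-\jp{\cdot,g}g.
\]
By the spectral theorem, $\widehat G(\lambda)=(H-\lambda^2)^{-1}$ for $0<\Im\lambda<k$, and
\begin{equation}\label{green}
\|G(t)\|_{L^2\to H^1}+\|G'(t)\|_{L^2\to L^2}\les\min(\jp t,e^{kt}).
\end{equation}
Suppose that $F$ vanishes for $t<0$ and $\sup_n\|F\|_{L^1([n,n+1];L^2)}<\infty$. Then the time convolution $G*F$ solves $(\partial_t^2+H)w=F$ on $\R$ and is $O(\jp t^2)$ in $H^1\times L^2$. Moreover,
\begin{equation}\label{past}
(G*F)(t)=-\frac{e^{kt}g}{2k}\int_0^\infty e^{-ks}\jp{F(s),g}\dd s\qquad\text{for }t\le0.
\end{equation}

\subsection{Setting up the problem}
Parametrize the scale by $a=(1+b)^{-4}$ with $|b|\le1/2$, and set
\[
\phi_b=\phi(\cdot,a)=3^{1/4}(1+b)\big((1+b)^4+|x|^2\big)^{-1/2}.
\]
Then $\partial_b\phi_b=\zeta$ at $b=0$. The coefficient of $|x|^{-1}$ at infinity is affine in $b$, and
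\begin{equation}\label{tail}
|\phi_b|+|\partial_b\phi_b|\les\jp x^{-1},\qquad|\partial_b^2\phi_b|+|\partial_b^3\phi_b|\les\jp x^{-3}.
\end{equation}
For $(u,b)\in X\times\cP$, put $\psi=\phi_{b(t)}+u$ and $w=u+b(t)\zeta$. Since $H\zeta=0$, equation \eqref{wave} is equivalent, in the sense of distributions, to $(\partial_t^2+H)w=F(u,b)$. Here
\begin{align*}
F(u,b)&=N(u,b)-\ddot b\,(\partial_b\phi_b-\zeta)-\dot b^2\,\partial_b^2\phi_b,\\
N(u,b)&=(\phi_b+u)^5-\phi_b^5-5\phi^4u.
\end{align*}
The difference $(\psi-\phi)-w=\phi_b-\phi-b\zeta$ has zero Cauchy data, because $b(0)=0$. So it suffices to solve
\begin{equation}\label{fixed}
p=\cL(\vec f,F(p)),\qquad p=(u,b)\in X\times\cP.
\end{equation}

\subsection{Stability and contraction}
\begin{lemma}\label{nonlin}
If $p^1,p^2\in X\times\cP$ have norms at most $r\le1/2$, then
\[
\|F(p^1)-F(p^2)\|_Y\les r\|p^1-p^2\|_{X\times\cP}.
\]
\end{lemma}

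\begin{proof}
Let $m_\theta(x)=\theta\jp x^{-1}+\sup_t(|u^1|+|u^2|)$. Then $\|m_1\|_{L^{6,2}}\les1$ and $\|m_r\|_{L^{6,2}}\les r$. We have
\[
\partial_uN=5\big((\phi_b+u)^4-\phi^4\big),\qquad\partial_bN=5\big((\phi_b+u)^4-\phi_b^4\big)\partial_b\phi_b.
\]
By \eqref{tail} and the mean value theorem,
\[
|N(p^1)-N(p^2)|\les m_1^3m_r\,|u^1-u^2|+m_1^4\,\|b^1-b^2\|_\infty(|u^1|+|u^2|),
\]
and \eqref{holder} applies. Again by \eqref{tail}, the difference of the other two terms of $F$ is bounded by $\jp x^{-3}c(t)$, where $\|c\|_{L^1\cap L^\infty}\les r\|b^1-b^2\|_\cP$.
\end{proof}

Let $C_0=\|\cL\|$ and $\vec f\in\cN_0$, with $\epsilon$ small. Since $F(0)=0$, the right side of \eqref{fixed} maps the closed ball of radius $2C_0\epsilon$ to itself, with Lipschitz constant at most $1/2$. Its fixed point $p(\vec f)$ satisfies
\begin{equation}\label{plip}
p(0)=0,\qquad\|p(\vec f^{\,1})-p(\vec f^{\,2})\|_{X\times\cP}\le2C_0\|\vec f^{\,1}-\vec f^{\,2}\|_\cD.
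\end{equation}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,b)=p(\vec f)$, $a=(1+b)^{-4}$ and $\psi=\phi_b+u$. Define $h$ by \eqref{h} with $F=F(u,b)$. The first term of \eqref{h} vanishes, and the second is a bounded functional of $F\in Y$. Thus \eqref{size} and \eqref{lip} follow from \eqref{plip}, Lemma \ref{nonlin}, \eqref{tail}, and the inequality
\[
\|u\|_{L^8_{x,t}}^8\le\|u\|_{L^6_xL^\infty_t}^6\|u\|_{L^\infty_xL^2_t}^2.
\]

So far $\psi$ is a distributional solution with the stated data, and it lies in $L^8([0,T]\times\R^3)$ for every $T$. Let $\tilde\psi$ be the solution given by (F3), and fix $T<T_+$. On $[0,T]$, the difference $d=\psi-\tilde\psi$ satisfies $d=E(Qd)$ with $|Q|\les\psi^4+\tilde\psi^4\in L^2_{x,t}$. Let $\chi$ be the indicator function of $\{|x|+t<R,\ 0\le t\le T\}$. Then $\chi d\in L^4_{x,t}$ and $\chi d=\chi E(Q\chi d)$. Divide $[0,T]$ into finitely many intervals on which $\|Q\|_{L^2_{x,t}}$ is small. The first estimate in (F2) shows that $\chi d=0$ on each of them in turn. As $R$ and $T$ are arbitrary, $\psi=\tilde\psi$ on $[0,T_+)$, and (F3) gives $T_+=\infty$.

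Finally let $v=\psi-\phi$. Since $-\Delta\phi=\phi^5$, the energy of $\psi$ minus that of $\phi$ equals $\frac12\|\vec v\|_\cH^2+O(\|v\|_6^2)$ whenever $\|v\|_6\le1$. Conservation of energy yields
\begin{equation}\label{cons}
\|\vec v(t)\|_\cH\les\|\vec v(0)\|_\cH+\|v(t)\|_6 .
\end{equation}
Since $\|v\|_{L^{6,2}_xL^\infty_t}\les\|\vec f\|_\cD$, this proves \eqref{energy}.
\end{proof}

Propositions \ref{unique} and \ref{centre} follow from a uniqueness lemma that needs no dispersive estimate for $H$.

\begin{lemma}\label{rigid}
There is $\eta>0$ with the following property. Let $\phi+v^1$ and $\phi+v^2$ be solutions on $[0,\infty)$ with $\sup_t\|\vec v^{\,j}(t)\|_\cH\le\eta$. If their data differ by a multiple of $\vec g$, then they coincide.
\end{lemma}

\begin{proof}
Put $d=v^1-v^2$ and $F=(\partial_t^2+H)d$, so that
\[
|F|\les(\phi+|v^1|+|v^2|)^3(|v^1|+|v^2|)\,|d|.
\]
For $I=[t,t+\tau]$, let $\|\cdot\|_I$ be the norm of $L^5(I;L^{10})$. Fix $\tau$ so that $\|\phi\|_I$ is small. For small $\eta$, (F2) and a continuity argument give first $\|v^j\|_I\les\eta$ and then $\|d\|_I\les\|\vec d(t)\|_\cH$. Hence $\|F\|_{L^1(I;L^2)}\les\eta\|\vec d(t)\|_\cH$.

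By \eqref{past}, $d-G*F$ is a multiple of $e^{kt}g$ for $t\ge0$. It grows at most polynomially, so it is zero. Now \eqref{green} shows that the finite number $M=\sup_{t\ge0}e^{-kt/2}\|\vec d(t)\|_\cH$ satisfies $M\les\eta M$. Thus $M=0$.
\end{proof}

Decrease $\epsilon$ so that the left side of \eqref{energy} is at most $\eta/2$. Let
\[
\pi\vec f=\vec f-\frac1{2k}\jp{kf_0+f_1,g}\vec g,
\]
which is a bounded projection on $\cD$ and on $\cW$. Comparison with the solution of Theorem \ref{main} gives, for any even solution $\phi+v$ on $[t,\infty)$,
\begin{equation}\label{criterion}
\sup_{s\ge t}\|\vec v(s)\|_\cH\le\eta\ \text{ and }\ \pi\vec v(t)\in\cN_0\quad\Longrightarrow\quad\vec v(t)\in\cN.
\end{equation}

\begin{proof}[Proof of Proposition \ref{unique}]
Combine \eqref{cons} and \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{centre}]
We first show that $\vec v\in C(J;\cW)$ on every compact interval of existence $J\ni0$. For $R\ge1$, the bounded weight $\omega=\jp x/\jp{x/R}$ satisfies $|\nabla\omega|\les1$ and $|\Delta\omega|\les\jp x^{-1}$. By Hardy's inequality, $\|\omega\vec v(0)\|_\cH\les\|\vec v(0)\|_\cW$, and the last two terms in
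\[
|\Box(\omega v)|\les(\phi^4+v^4)|\omega v|+|\nabla v|+\jp x^{-1}|v|
\]
lie in $L^\infty(J;L^2)$. Apply (F2) on finitely many subintervals where $\phi$ and $v$ are small in $L^5_tL^{10}_x$. This bounds $\omega v$ in $L^5(J;L^{10})$ uniformly in $R$. Letting $R\to\infty$, we get $\Box(\jp xv)\in L^1(J;L^2)$, and the claim follows.

Take $\tilde\epsilon$ so small that $\|\vec f\|_\cW<\tilde\epsilon$ implies $\|\vec f\|_\cD<\epsilon$. For small $|t|$, continuity gives $\pi\vec v(t)\in\tilde\cN_0$ and $\sup_{s\ge t}\|\vec v(s)\|_\cH\le\eta$. So \eqref{criterion} proves (i). Choose $\cU$ so that $\pi\cU\subset\tilde\cN_0$ and $\|\cdot\|_\cH\le\eta$ on $\cU$. Then \eqref{criterion} also proves (ii). In case (iii), we have $\vec v(t)\in\tilde\cN$ for all $t\le0$ by (ii). Estimate \eqref{energy}, started at time $t$, gives $\|\vec v(0)\|_\cH\les\|\vec v(t)\|_\cW\to0$.
\end{proof}

It remains to prove Proposition \ref{linear}.

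\subsection{The free evolution}
\begin{lemma}[\cite{BG,Bec}]\label{free}
$\|EF\|_X\les\|F\|_Y$ and $\|W\vec f\|_X\les\|\vec f\|_\cD$.
\end{lemma}

\begin{proof}
The first bound follows from (F4), since $\|EF(\cdot,x)\|_{L^p_t}\le\int|x-y|^{-1}\|F(\cdot,y)\|_{L^p_t}\dd y$.

For the second, we may mollify the data. Fix $x$ and set
\[
m(r)=r\int_{S^2}(|\nabla f_0|+|f_1|)(x+r\omega)\dd\omega.
\]
Then $\|m\|_2\les\|\vec f\|_\cH$ by Cauchy--Schwarz. Also $\|m\|_1\les\|\nabla f_0\|_{L^{3/2,1}}+\|f_1\|_{L^{3/2,1}}\les\|\vec f\|_\cD$, by (F4) and the boundedness of the Riesz transforms. Write $f_0$ in Kirchhoff's formula as the integral of its radial derivative. This gives
\[
|W\vec f(t,x)|\le m(t)+\int_1^\infty m(ts)\frac{ds}s,
\]
and Minkowski's inequality yields the bounds in $L^\infty_xL^1_t$ and $L^\infty_xL^2_t$.

For the last norm, regard $W$ as an operator on $\cH$. Then $WW^*$ is convolution in time with
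\[
\frac{\cos(t|\nabla|)}{|\nabla|^2}=\frac1{|\nabla|^2}-\int_0^{|t|}\frac{\sin(s|\nabla|)}{|\nabla|}\dd s,\qquad\text{whose kernel is}\quad\frac{1_{|x-y|>|t|}}{4\pi|x-y|}.
\]
By (F4), $\|W^*F\|_\cH^2\les\|F\|^2_{L^{6/5,2}_xL^1_t}$. By duality, $W$ maps $\cH$ to $L^{6,2}_xL^\infty_t$.
\end{proof}

In particular, by \eqref{holder}, the operator $\cA v=E(Uv)$ is bounded on $X$. On the Fourier side it becomes
\[
A(\lambda)v(x)=\int\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}U(y)v(y)\dd y.
\]
From now on, $\lambda$ and $\mu$ lie in the closed strip $S=\{0\le\Im\lambda\le k/2\}$.

\subsection{The second Born term}
We have $A(\lambda)^2v(x)=\int\kappa(\lambda,x,y)U(y)v(y)\dd y$, where
\[
\kappa(\lambda,x,y)=\frac1{16\pi^2}\int\frac{e^{i\lambda(|x-\xi|+|\xi-y|)}}{|x-\xi|\,|\xi-y|}U(\xi)\dd\xi
\]
is continuous in $(x,y)$.

\begin{lemma}\label{born}
$|\kappa|\les\jp\lambda^{-1}$ and $|\partial_\lambda\kappa|\les\jp x\jp y\jp\lambda^{-1}$.
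\end{lemma}

\begin{proof}
Rotate the axes so that the first is parallel to $x-y$. With $c=|x-y|/2$, put
\[
\xi=\frac{x+y}2+\big(s\omega_1,\ \sqrt{s^2-c^2}\,\omega_2,\ \sqrt{s^2-c^2}\,\omega_3\big),\qquad s>c,\ \omega\in S^2.
\]
The distances from $\xi$ to $x$ and $y$ are $s\pm c\omega_1$, and $d\xi=(s^2-c^2\omega_1^2)\dd s\dd\omega$. Therefore
\[
\kappa=\frac1{16\pi^2}\int_{S^2}\int_c^\infty e^{2i\lambda s}U(\xi)\dd s\dd\omega.
\]
For fixed $\omega$, each coordinate $\xi_j$ is monotone in $s$, and $|\partial_s\xi|\ge1$. Hence
\[
\int_c^\infty\jp\xi^{-2}(1+|\partial_s\xi|)\dd s\le2\sum_{j=1}^3\int_c^\infty\jp{\xi_j}^{-2}|\partial_s\xi_j|\dd s\le6\pi.
\]
Also $U+|\nabla U|\les\jp\xi^{-4}$ and $s\les\jp x\jp y\jp\xi$. So $U(\xi)$ and $\jp x^{-1}\jp y^{-1}sU(\xi)$, as functions of $s$, are uniformly bounded in $W^{1,1}(c,\infty)$. This proves both bounds for $|\lambda|\le1$. For $|\lambda|>1$, integrate by parts once in $s$.
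\end{proof}

\subsection{The effect of the resonance}
The resonance satisfies $A(0)\zeta=\zeta$. Letting $|x|\to\infty$ in this identity gives $\int U\zeta=4\pi\cdot3^{1/4}$. Define
\[
\ell(v)=\frac{\jp{v,U\zeta}}{\jp{\zeta,U\zeta}},\qquad
q(\lambda)=\frac i\lambda\big(\zeta-A(\lambda)\zeta\big)=\frac1{4\pi}\int_{\R^3}\int_0^1e^{i\lambda\theta|x-y|}\dd\theta\ U(y)\zeta(y)\dd y.
\]
The last expression makes sense at $\lambda=0$, where it is the constant function $3^{1/4}$. The two expressions and $|U\zeta|\les\jp y^{-5}$ show that
\begin{equation}\label{q}
|q(\lambda)(x)|\les\jp\lambda^{-1},\qquad|\partial_\lambda q(\lambda)(x)|\les\jp x.
\end{equation}
Our modified operator is $K(\lambda)z=A(\lambda)z-\ell(z)q(\lambda)$. It is chosen so that, for $\lambda\ne0$,
\begin{equation}\label{factor}
(I-K(\lambda))z=(I-A(\lambda))\Big(z+\frac i\lambda\ell(z)\zeta\Big).
\end{equation}
Let $B$ be the Banach space of even continuous functions $z:\R^3\to\mathbb C$ with finite norm $\|z\|_B=\sup_x|z(x)|/\jp x$. The functional $\ell$ is bounded on $B$. We have
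\[
|e^{i\lambda r}-e^{i\mu r}|\le\min(2,r|\lambda-\mu|)\quad(r\ge0),\qquad
\sup_x\int\frac{\jp y^{-3}}{|x-y|^\alpha}\dd y<\infty\quad(0<\alpha<3).
\]
Together with \eqref{q} and $U\in L^1$, these give
\begin{equation}\label{K}
\|K(\lambda)z\|_\infty\les\|z\|_B,\qquad\|(K(\lambda)-K(\mu))z\|_B\les|\lambda-\mu|\,\|z\|_\infty .
\end{equation}
They also give $\|\nabla A(\lambda)z\|_\infty\les\jp\lambda\|z\|_B$ and $\|(A(\lambda)-A(\mu))z\|_\infty\les|\lambda-\mu|^{1/2}\|z\|_B$. Hence $K(\lambda)$ is compact on $B$, by Arzel\`a--Ascoli, and is norm-continuous in $\lambda$.

\begin{lemma}\label{inverse}
$I-K(\lambda)$ is invertible on $B$, with inverse bounded uniformly for $\lambda\in S$.
\end{lemma}

\begin{proof}
The operator $A$ maps $B$ boundedly to $L^\infty$, and $\|A^2\|_{L^\infty\to L^\infty}\les\jp\lambda^{-1}$ by Lemma \ref{born}. With \eqref{q}, this gives $\|K^3\|_{B\to B}\les\jp\lambda^{-1}$. So for large $|\lambda|$ the inverse $(I+K+K^2)(I-K^3)^{-1}$ is uniformly bounded. By continuity and Fredholm's alternative, it now suffices to show that $z=K(\lambda)z$ implies $z=0$. Any such $z$ is bounded, by \eqref{K}.

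Let $\lambda=0$, so that $z=A(0)z-3^{1/4}\ell(z)$. Since $A(0)\zeta=\zeta$, Fubini's theorem gives $\ell(A(0)z)=\ell(z)$. Since $\int U\zeta\ne0$, applying $\ell$ to the equation gives $\ell(z)=0$. Thus $z=A(0)z$ is an even solution of $Hz=0$ in $\dot H^1$. By (F1), $z=\ell(z)\zeta=0$.

Let $\lambda\ne0$. By \eqref{factor}, the bounded function $v=z+\frac i\lambda\ell(z)\zeta$ satisfies $v=A(\lambda)v$. Hence it is smooth and $Hv=\lambda^2v$. It is enough to show that $v=0$, because $\ell(v)=(1+i/\lambda)\ell(z)$ and $-i\notin S$. If $\Im\lambda>0$, then $v\in H^2$ and $\lambda^2$ is not in the spectrum of $H$, so $v=0$.

For real $\lambda\ne0$ we use the classical Wronskian argument. With $r=|x|$ and $\rho=|x-y|$,
\[
(\partial_r-i\lambda)\frac{re^{i\lambda\rho}}\rho=e^{i\lambda\rho}\Big(\frac1\rho-\frac{r\,\partial_r\rho}{\rho^2}+i\lambda\frac r\rho(\partial_r\rho-1)\Big).
\]
Where $\rho\ge r/2\ge1$, this is bounded, and it tends to zero as $r\to\infty$ for each $y$. Over the region $\rho<r/2$, its absolute value has integral $O(r^3)$, while $Uv=O(r^{-4})$. Hence $(\partial_r-i\lambda)(rv)\to0$ boundedly as $r\to\infty$. For a spherical harmonic $\Omega$ of degree $n$, the function $p(r)=r\int_{S^2}v(r\omega)\Omega(\omega)\dd\omega$ therefore satisfies
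\[
p''+\lambda^2p=\big(n(n+1)r^{-2}-U\big)p,\qquad p(0)=0,\qquad p'-i\lambda p\to0.
\]
The Wronskian $\Im(\bar pp')$ is constant, hence zero. It follows that
\[
e(r):=|p'|^2+\lambda^2|p|^2=|p'-i\lambda p|^2\to0 .
\]
Since $|e'|\le C_{n,\lambda}r^{-2}e$, Gronwall's inequality from infinity gives $e\equiv0$. Thus $v=0$.
\end{proof}

Since $\kappa(\lambda,-x,-y)=\kappa(\lambda,x,y)$, the function $\kappa_y(\lambda)=\frac12\big(\kappa(\lambda,\cdot,y)+\kappa(\lambda,\cdot,-y)\big)$ is even. It belongs to $B$ and depends continuously on $y$ in that space. Set
\[
\gamma_y(\lambda)=(I-K(\lambda))^{-1}\kappa_y(\lambda).
\]

\begin{lemma}\label{kernel}
For $0<\delta\le k/2$, the function $\R\ni\sigma\mapsto\gamma_y(\sigma+i\delta)(x)$ is the Fourier transform of a function $\Gamma_\delta(t,x,y)$ such that, uniformly in $\delta$,
\[
\int_\R|\Gamma_\delta(t,x,y)|\dd t\les\jp x^{1/2}\jp y^{1/2}.
\]
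\end{lemma}

\begin{proof}
Lemmas \ref{born} and \ref{inverse} give $\|\gamma_y(\lambda)\|_B\les\jp\lambda^{-1}$. Since $\gamma_y=\kappa_y+K\gamma_y$, \eqref{K} improves this to $\|\gamma_y(\lambda)\|_\infty\les\jp\lambda^{-1}$. Next,
\[
(I-K(\lambda))\big(\gamma_y(\lambda)-\gamma_y(\mu)\big)=\kappa_y(\lambda)-\kappa_y(\mu)+\big(K(\lambda)-K(\mu)\big)\gamma_y(\mu).
\]
For $|\lambda-\mu|\le1$, Lemma \ref{born} and \eqref{K} bound the right side in $B$ by $C|\lambda-\mu|\jp y\jp\lambda^{-1}$. So our function of $\sigma$ is Lipschitz. It is $O(\jp\sigma^{-1})$, and its derivative is $O(\jp x\jp y\jp\sigma^{-1})$. By Plancherel's theorem, $\|\Gamma_\delta\|_{L^2_t}\les1$ and $\|t\Gamma_\delta\|_{L^2_t}\les\jp x\jp y$. Apply Cauchy--Schwarz separately on $|t|<\jp x\jp y$ and on its complement; this is the Carlson--Beurling inequality.
\end{proof}

\subsection{Proof of the linear estimate}
\begin{proof}[Proof of Proposition \ref{linear}]
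\emph{The solution.} Let $w_0=1_{t\ge0}W\vec f+EF$. By Lemma \ref{free}, $\|w_0\|_X\les\|\vec f\|_\cD+\|F\|_Y$. In particular $Uw_0\in L^\infty_tL^2_x$. Set
\[
w_1=G*(Uw_0),\qquad w=w_0+w_1.
\]
Then $(\partial_t^2+H)w=F$ for $t>0$. By \eqref{past}, $\vec w(0)=\vec f+h\vec g$ with $h=-\frac1{2k}\int_0^\infty e^{-ks}\jp{Uw_0,g}\dd s$. The function $\nu=\jp{w_0,g}$ satisfies $\jp{Uw_0,g}=k^2\nu-\ddot\nu+\jp{F,g}$, so two integrations by parts give \eqref{h}.

\smallskip
\emph{The feedback law.} For $t\in\R$, define
\[
w_2=w_1-\cA w_0,\qquad\beta(t)=\int_{-\infty}^te^{-(t-s)}\ell(w_2(s))\dd s,\qquad z=w_2-\beta\zeta.
\]
Then $\beta(-\infty)=0$ and $\dot\beta=\ell(w_2)-\beta=\ell(z)$. The $L^6_x$ norms of $w_0,w_1,w_2,z$ grow at most polynomially as $t\to\infty$ and are $O(e^{kt})$ as $t\to-\infty$. We may therefore take Fourier transforms on the line $\Im\lambda=\delta\in(0,k/2]$.

There $\widehat w_1=(H-\lambda^2)^{-1}U\widehat w_0\in H^2$, so $\widehat w_1=A(\widehat w_0+\widehat w_1)$. Consequently $\widehat w_2=A\widehat w_1\in B$, and
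\begin{equation}\label{w2}
(I-A)\widehat w_2=A^2\widehat w_0 .
\end{equation}
The law $\dot\beta=\ell(z)$ means that $\widehat w_2=\widehat z+\frac i\lambda\ell(\widehat z)\zeta$. By \eqref{factor}, equation \eqref{w2} becomes $(I-K)\widehat z=A^2\widehat w_0$. Since $w_0$ is even, we obtain
\[
\widehat z(\lambda)=\int\gamma_y(\lambda)U(y)\widehat w_0(\lambda,y)\dd y,
\]
or equivalently
\[
e^{-\delta t}z(t,x)=\iint\Gamma_\delta(t-s,x,y)U(y)e^{-\delta s}w_0(s,y)\dd s\dd y.
\]
Recall that $w_0$ vanishes for $s<0$. Apply Young's inequality and Lemma \ref{kernel}, and let $\delta\to0$. For $p=1,2,\infty$, this gives
\begin{equation}\label{z}
\|z(\cdot,x)\|_{L^p(\R)}\les\jp x^{1/2}\int\jp y^{-7/2}\|w_0(\cdot,y)\|_{L^p_t}\dd y\les\jp x^{1/2}\|w_0\|_X .
\end{equation}
Since $\dot\beta=\ell(z)$, it follows that
\begin{equation}\label{beta}
\|Uz\|_Y+\|\dot\beta\|_{L^1\cap L^\infty}+\|\beta\|_\infty\les\|w_0\|_X .
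\end{equation}

\smallskip
\emph{Removing the weight.} In physical variables, \eqref{w2} reads
\[
z=\cA^2w_0+E(Uz)+\int\frac{\beta(t-|x-y|)-\beta(t)}{4\pi|x-y|}U(y)\zeta(y)\dd y,
\]
where we used $A(0)\zeta=\zeta$. The first two terms are $O(\|w_0\|_X)$ in $X$, by Lemma \ref{free} and \eqref{beta}. In the third, $\|\beta(\cdot-r)-\beta\|_p\le r\|\dot\beta\|_p$. So its $L^p_t$ norm is $O(\|\dot\beta\|_p)$, uniformly in $x$. It is also bounded pointwise by $C\|\beta\|_\infty\jp x^{-1}$. Hence $\|z\|_X\les\|w_0\|_X$.

\smallskip
\emph{Normalization.} We have $w=w_0+\cA w_0+z+\beta\zeta$. For $t\ge0$, define $b$ by $\dot b+b=\beta$ and $b(0)=0$. Then
\[
\dot b(t)=e^{-t}\beta(0)+\int_0^te^{-(t-s)}\dot\beta(s)\dd s,\qquad\ddot b=\dot\beta-\dot b,
\]
so $\|b\|_\cP\les\|w_0\|_X$ by \eqref{beta}. Finally, $w=u+b\zeta$ with $u=w_0+\cA w_0+z+\dot b\zeta$, and $\|u\|_X\les\|w_0\|_X$. Every step is linear in $(\vec f,F)$ and preserves real values and evenness. Thus $\cL(\vec f,F)=(u,b)$ has the required properties.
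\end{proof}

\end{document}
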